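\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Primitive group algebras]{Primitive group algebras of countable soluble and linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if $G$ is a countable soluble or linear group with trivial $FC$-centre, then the group algebra $kG$ is primitive for every field $k$ of characteristic zero. In particular, the complex group algebra of a countable linear group is primitive if and only if all non-trivial conjugacy classes of the group are infinite.
\end{abstract}

\maketitle

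\section{Introduction}

Let $k$ be a field and let $G$ be a group. The group algebra $kG$ is called primitive if some irreducible $kG$-module has zero annihilator in $kG$. The elements of $G$ with finitely many conjugates form a characteristic subgroup $\Delta(G)$, the $FC$-centre of $G$. Non-trivial groups with $\Delta(G)=1$ are also known as ICC groups.

A group is linear if it embeds in $GL_n(F)$ for some $n$ and some field $F$ of any characteristic. We call $G$ an LNF-group if each finitely generated subgroup of $G$ is nilpotent-by-finite. We call $G$ a hyper-LNF-group if it has an ascending, possibly transfinite, series of normal subgroups whose factors are LNF-groups. The class of hyper-LNF-groups is closed under taking subgroups and quotients. It contains all soluble-by-finite, hyperabelian, locally nilpotent and locally finite groups.

The problem of deciding which group algebras are primitive has been studied since Formanek and Snider \cite{FoSn72} found the first non-trivial examples, among the group algebras of countable locally finite groups. By the work of Domanov \cite{Doma78}, Farkas and Passman \cite{FaPa78} and Roseblade \cite{Rose78}, the group algebra of a non-trivial polycyclic-by-finite group $G$ is primitive if and only if $\Delta(G)=1$ and $k$ is not locally finite. The corresponding question for soluble groups goes back to Zalesskii and was studied by Brown \cite{Brow81} and Brookes \cite{Broo85a,Broo85b}. In particular, \cite{Broo85a} treats soluble groups without non-trivial periodic normal subgroups. Tushev \cite{Tush95} showed that in characteristic zero the condition $\Delta(G)=1$ is necessary and sufficient for finitely generated metabelian groups of finite rank.

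A second line of work concerns groups with many free subgroups. It starts with Formanek's theorem on free products \cite{Form73} and includes the results of Alexander and Nishinaka \cite{AlNi17} and of Abbott and Dahmani \cite{AbDa19}. Recently Flores \cite{Flor26} proved that $kG$ is primitive for every countable linear group $G$ with trivial amenable radical. This hypothesis excludes all groups with a non-trivial abelian or locally finite normal subgroup, for instance the ICC groups $\mathbb{Z}^n\rtimes SL_n(\mathbb{Z})$ and $\mathbb{F}_p[t]^n\rtimes SL_n(\mathbb{F}_p[t])$, where $n\geq 2$.

We show that, for countable groups and in characteristic zero, no hypothesis on the rank, the periodic subgroups or the amenable radical is needed. Let $G$ be a countable group with a normal hyper-LNF-subgroup $R$ such that $G/R$ is linear, and let $k$ be a field of characteristic zero. Theorem~\ref{main} asserts that \emph{$kG$ is primitive whenever $\Delta(G)=1$, and that this condition is also necessary when $k$ is uncountable}. This answers the question of Zalesskii for all countable soluble groups with trivial $FC$-centre in characteristic zero. It also determines all countable linear groups whose complex group algebra is primitive. The theorem follows from a reduction (Theorem~\ref{reduction}) which is valid for every countable group with trivial $FC$-centre.

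Over a countable field the condition $\Delta(G)=1$ is not necessary, as the nilpotent groups studied by Brookes and Brown \cite{BrBr85} show. We do not treat fields of positive characteristic. Thus two questions are left open here.

\medskip

\textbf{Question 1} \textit{Let $G$ be a countable soluble or linear group with $\Delta(G)=1$, and let $k$ be a field of positive characteristic which is not locally finite. If $kG$ has zero Jacobson radical, must it be primitive?}

\medskip

\textbf{Question 2} \textit{For which countable linear groups $G$ with $\Delta(G)\neq 1$ is $\Q G$ primitive?}

\medskip

The proof runs as follows. Let $H$ be the largest normal LNF-subgroup of $G$. As Formanek and Snider did for locally finite groups, we build an irreducible $\Q H$-module as the union of a chain of irreducible modules over finitely generated subgroups. As in the polycyclic case, we require certain abelian subgroups to act by faithful characters. The main step is Proposition~\ref{unit}, where the finiteness theorem for unit equations is used to show that any such module induces a faithful $\Q G$-module. Because of this the chain can always be continued so as to avoid one more ideal. An intersection theorem in the manner of Zalesskii \cite{Zale73} then leaves only the centralizer of $H$ to be considered. For it we adapt the method of \cite{Form73,AlNi17,Flor26} to twisted group algebras.

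\section{Auxiliary results}

All modules are right modules, and $x^g=g^{-1}xg$. For $\alpha=\sum a_gg\in\Q G$ and a subgroup $X\leq G$ we put
\[
\pi_X(\alpha)=\sum_{g\in X}a_gg,\qquad \tr\alpha=a_1,\qquad \alpha^*=\sum a_gg^{-1}.
\]
The map $\pi_X$ is a homomorphism of $\Q X$-bimodules. A twisted group algebra of a group $\Gamma$ over a field $K$ is an associative $K$-algebra with a basis $\{\bar x\mid x\in\Gamma\}$ such that $\bar 1=1$ and $\bar x\bar y\in K^{\times}\overline{xy}$. Supports and traces are defined there in the same way as in $K\Gamma$. Every non-zero ideal of such an algebra contains an element with non-zero trace.

For $N\leq G$ we denote by $\Delta_G(N)$ the subgroup of all $g\in G$ with $|N:C_N(g)|<\infty$. It is normal in $G$ if $N$ is. We use the lemma of B.~H.~Neumann \cite{Neum54} that no group is a union of finitely many cosets of subgroups of infinite index. We also use the following form of Formanek's criterion \cite{Form73}.

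\begin{lemma}\label{criterion}
Let $S$ be a ring with a non-zero cyclic module $M$ such that $MI=M$ for every non-zero ideal $I$ of $S$. Then $S$ is primitive.
\end{lemma}

\begin{proof}
The module $M$ has an irreducible quotient $V$, and $VI=V$ for every non-zero ideal $I$.
\end{proof}

The next lemma is proved by the usual Hirsch--Plotkin argument.

\begin{lemma}\label{radical}
Every group $G$ has a largest normal LNF-subgroup $\rho(G)$.
\end{lemma}

\begin{proof}
It suffices to show that the product of two normal LNF-subgroups $M$ and $N$ is an LNF-group. Let $X\leq M$ and $Y\leq N$ be generated by finite sets $\{x_i\}$ and $\{y_j\}$, and let $C\leq M\cap N$ be generated by the commutators $[x_i,y_j]$. Finitely generated LNF-groups satisfy the maximal condition for subgroups. Hence $C^X\leq\langle C,X\rangle$ is a finitely generated subgroup of $M\cap N$. For the same reason $(C^X)^Y\leq\langle C^X,Y\rangle$ is finitely generated, and this subgroup is $[X,Y]$ by \cite[5.1.7]{Robi96}.

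So $X[X,Y]\leq M$ and $Y[X,Y]\leq N$ are finitely generated nilpotent-by-finite groups. They are normal in $\langle X,Y\rangle$ and generate it. By Fitting's theorem, the product of their Fitting subgroups is a nilpotent subgroup of finite index in $\langle X,Y\rangle$.
\end{proof}

The subgroup $\rho(G)$ is characteristic, and it is non-trivial if $G$ is a non-trivial hyper-LNF-group. Therefore a group $\Gamma$ with $\rho(\Gamma)=1$ has no non-trivial normal hyper-LNF-subgroups.

\begin{lemma}\label{structure}
Let $G$ be a group. Put $H=\rho(G)$, $E=C_G(H)$, $Z=H\cap E$ and $\Gamma=E/Z$. Then:\par
(i) $\rho(\Gamma)=1$ and $\Delta(\Gamma)=1$;\par
(ii) $\Delta_G(HE)\leq H$.
\end{lemma}

\begin{proof}
(i) The subgroup $Z$ is central in $HE$. So the preimage of $\rho(\Gamma)$ in $E$ is an LNF-group. It is normal in $G$ and hence lies in $H\cap E=Z$. Finitely generated subgroups of $\Delta(\Gamma)$ are centre-by-finite, so $\Delta(\Gamma)\leq\rho(\Gamma)=1$.

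(ii) As $\Delta_G(HE)$ is normal in $G$, it suffices to show that each of its finitely generated subgroups $X$ is nilpotent-by-finite. The group $X$ centralizes a subgroup of finite index in $HE$, and hence a normal subgroup $H_0$ of finite index in $H$. Put $X_0=C_X(H/H_0)$. For $x\in X_0$ and $h\in H$ the elements $h$ and $h^x$ induce the same automorphism of $H_0$, so $[h,x]=h^{-1}h^x\in Z(H_0)$. Thus
\[
h^{xy}=h[h,y][h,x]=h^{yx}\qquad(x,y\in X_0,\ h\in H),
\]
and the derived subgroup of $X_0$ lies in $Y=X\cap E$. Since $Y\leq HE$, the subgroup $Y_0=Y\cap Z(X)$ has finite index in $Y$. Then $X_0\cap C_X(Y/Y_0)$ has finite index in $X$ and is nilpotent of class at most $3$.
\end{proof}

The following lemma and the proof of Proposition~\ref{intersection} are standard applications of the $\Delta$-method (see \cite{Pass77}). We include the arguments for completeness.

\begin{lemma}\label{delta}
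(i) Let $N\leq G$ and $D=\Delta_G(N)$. Let $\alpha_i,\beta_i\in\Q G$, where $1\leq i\leq n$. If $\sum_i\alpha_ix\beta_i=0$ for all $x\in N$, then $\sum_i\pi_D(\alpha_i)\beta_i=0$.\par
(ii) Let $S$ be a twisted group algebra of a group $\Gamma$ with $\Delta(\Gamma)=1$. Let $\alpha_i,\beta_i\in S$, where $1\leq i\leq n$. If $\sum_i\alpha_i\bar x\beta_i=0$ for all $x\in\Gamma$, then $\sum_i\tr(\alpha_i)\beta_i=0$.
\end{lemma}

\begin{proof}
(i) Let $N_0$ be the centralizer in $N$ of the supports of all $\pi_D(\alpha_i)$. It has finite index in $N$, and for $x\in N_0$ we have
\[
\sum_i\pi_D(\alpha_i)\beta_i=-\sum_i(\alpha_i-\pi_D(\alpha_i))^x\beta_i.
\]
Suppose that $g$ belongs to the support of the left side. Then for every $x\in N_0$ there are $i$, $a\in\supp\alpha_i\setminus D$ and $b\in\supp\beta_i$ with $a^x=gb^{-1}$. So $N_0$ is a finite union of cosets of subgroups $C_{N_0}(a)$ with $a\notin D$. This contradicts Neumann's lemma.

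(ii) The same argument applies with $N_0=\Gamma$ and $D=1$, because the scalars $\tr(\alpha_i)$ are central in $S$.
\end{proof}

\begin{proposition}\label{intersection}
Let $G$ be a group, let $H=\rho(G)$ and let $N=HC_G(H)$. Then $I\cap\Q N\neq0$ for every non-zero ideal $I$ of $\Q G$.
\end{proposition}

\begin{proof}
By Lemma~\ref{structure}(ii), $D=\Delta_G(N)\leq N$. Choose $0\neq\alpha\in I$ whose support meets as few cosets of $N$ as possible. After multiplying by a group element we may assume that $\alpha_0=\pi_N(\alpha)\neq0$. Put $\beta=\alpha-\alpha_0$. For $x\in N$ the element
\[
\alpha_0x\alpha-\alpha x\alpha_0=\alpha_0x\beta-\beta x\alpha_0
\]
lies in $I$ and its support meets fewer cosets of $N$, so it is zero. Hence
\[
(t^{-1}\alpha_0y)x\beta-(t^{-1}\beta y)x\alpha_0=0\qquad(t,x,y\in N).
\]
As $\pi_D(t^{-1}\beta y)=0$, Lemma~\ref{delta}(i) gives $\pi_D(t^{-1}\alpha_0y)\beta=0$. We multiply this by $t$ on the left and sum over a left transversal to $D$ in $N$. The result is $\alpha_0y\beta=0$ for all $y\in N$. Therefore
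\[
\alpha_0\alpha_0^*\alpha=\alpha_0\alpha_0^*\alpha_0\in I\cap\Q N.
\]
Since $\tr(\gamma^*\gamma)>0$ for every $0\neq\gamma\in\Q G$, we have $\alpha_0^*\alpha_0\neq0$ and then $(\alpha_0^*\alpha_0)^2\neq0$. So $\alpha_0\alpha_0^*\alpha_0\neq0$.
\end{proof}

\section{Admissible modules over finitely generated nilpotent-by-finite groups}

An ideal $P$ of a group algebra $\Q X$ is faithful if the normal subgroup $P^{\dag}=X\cap(1+P)$ is trivial. Let $C$ be a free abelian group of finite rank, possibly trivial. We call an ideal of $\Q C$ \emph{regular} if it is the intersection of a finite non-empty set of faithful maximal ideals. By the Nullstellensatz, $P$ is regular if and only if $\Q C/P$ is a finite product of number fields and $C$ maps injectively to each of them. If $P$ is regular and $B\leq C$, then $P\cap\Q B$ is a regular ideal of $\Q B$.

\begin{lemma}\label{regular}
Let $B\leq C$ be free abelian groups of finite rank and let $P$ be a regular ideal of $\Q B$. Then:\par
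(i) if $|C:B|<\infty$, the ideal $P\Q C$ is regular;\par
(ii) in general, $P\Q C$ is an intersection of faithful maximal ideals.
\end{lemma}

\begin{proof}
(i) Choose a basis $c_1,\dots,c_r$ of $C$ such that suitable positive powers $c_i^{n_i}$ form a basis of $B$. Then
\[
\Q C/P\Q C\cong(\Q B/P)[t_1,\dots,t_r]/(t_1^{n_1}-u_1,\dots,t_r^{n_r}-u_r),
\]
where the $u_i$ are units. As the characteristic is zero, this ring is a finite product of number fields. The kernel of the map from $C$ to any one of them meets $B$ trivially. So this kernel is finite and hence trivial.

(ii) By (i), we may replace $B$ by its isolator in $C$ and assume that $C=B\times\langle t_1,\dots,t_r\rangle$ with independent $t_i$. Then $\Q C/P\Q C$ is a finite product of rings $K[t_1^{\pm1},\dots,t_r^{\pm1}]$, where $K$ is a number field and $B$ embeds in $K^{\times}$. For all but finitely many primes $p$, every element of $B$ is a unit at each place of $K$ above $p$. If $p_1,\dots,p_r$ are distinct primes of this kind, then the specialization $t_i\mapsto p_i$ is injective on $C$. A non-zero Laurent polynomial cannot vanish at all these points, since they include a product of $r$ infinite sets. The assertion follows.
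\end{proof}

Let $Y$ be a finitely generated nilpotent-by-finite group. It has a torsion-free nilpotent normal subgroup $N$ of finite index. Put $C=Z(N)$. An ideal of $\Q C$ has only finitely many $Y$-conjugates, so every regular ideal of $\Q C$ contains a $Y$-invariant regular ideal. We call a $\Q Y$-module \emph{admissible} if, for some choice of $N$, it is annihilated by a regular ideal of $\Q C$.

We need the following theorem of Zalesskii \cite{Zale71}, which is also a special case of \cite[Theorem C1]{Rose78}. If $N$ is a finitely generated torsion-free nilpotent group, then every faithful prime ideal of $\Q N$ is generated by its intersection with $\Q Z(N)$.

\begin{lemma}\label{idempotent}
Let $Y$, $N$ and $C$ be as above and let $P$ be a $Y$-invariant regular ideal of $\Q C$. Then every ideal of $A=\Q Y/P\Q Y$ is generated by a central idempotent.
\end{lemma}

\begin{proof}
Let $L$ be a faithful maximal ideal of $\Q C$ and let $L_1$ be a maximal ideal of $\Q N$ containing $L$. Then $L_1\cap\Q C=L$, so $L_1^{\dag}\cap C=1$. As $N$ is nilpotent, $L_1^{\dag}=1$. By Zalesskii's theorem $L_1=L\Q N$. It follows that $A_0=\Q N/P\Q N$ is a finite product of simple rings $A_1,\dots,A_m$.

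Let $T$ be a transversal to $N$ in $Y$. Then $A$ is the direct sum of the simple $A_0$-bimodules $A_it$, where $1\leq i\leq m$ and $t\in T$. Hence for any ideal $I$ of $A$ there is a projection $f$ of $A$ onto $I$ which is a homomorphism of $A_0$-bimodules. Put
\[
f_1(a)=\frac1{|T|^2}\sum_{s,t\in T}s^{-1}f(sat^{-1})t.
\]
The summands depend only on the cosets $Ns$ and $Nt$. So $f_1$ is a projection onto $I$ and a homomorphism of $A$-bimodules. Then $e=f_1(1)$ is a central idempotent and $I=Ae$.
\end{proof}

\begin{proposition}\label{extension}
Let $Y\leq Y_1$ be finitely generated nilpotent-by-finite groups and let $W$ be an irreducible admissible $\Q Y$-module. Let $\alpha\in\Q Y_1$ satisfy $W\pi_Y(\alpha)\neq0$. Then there is an irreducible admissible $\Q Y_1$-module $W_1$ which contains $W$ as a $\Q Y$-submodule and satisfies $W_1\alpha\neq0$.
\end{proposition}

\begin{proof}
Let $N$ and $C=Z(N)$ be as in the definition of admissibility of $W$. Choose a torsion-free nilpotent normal subgroup $N_1$ of finite index in $Y_1$, and put $C_1=Z(N_1)$ and $B=C_1\cap Y$. The group $B\cap N$ centralizes the subgroup $N\cap N_1$ of finite index in $N$. Roots are unique in $N$, so $B\cap N\leq C$. Thus $W$ is annihilated by a regular ideal of $\Q(B\cap N)$ and, by Lemma~\ref{regular}(i), by a regular ideal of $\Q B$. So the $\Q B$-module $W$ is a direct sum of modules $\Q B/L$, where the $L$ are faithful maximal ideals.

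Put $M=W\otimes_{\Q Y}\Q Y_1$ and $V=W\otimes_{\Q Y}\Q(YC_1)$. Then $M=\bigoplus_tVt$, where $t$ runs over a right transversal to $YC_1$ in $Y_1$. As a $\Q C_1$-module, $V\cong W\otimes_{\Q B}\Q C_1$. Hence $M$ is a direct sum of conjugates of modules $\Q C_1/L\Q C_1$. By Lemma~\ref{regular}(ii),
\begin{equation}\label{residual}
\bigcap_PMP=0,
\end{equation}
where $P$ runs over the $Y_1$-invariant regular ideals of $\Q C_1$.

For $w\in W$ the component of $(w\otimes1)\alpha$ in $W\otimes1$ is $w\pi_Y(\alpha)\otimes1$. So $M\alpha\neq0$, and by \eqref{residual} we can choose $P$ with $(M/MP)\alpha\neq0$. By Lemma~\ref{idempotent}, the ideal of $\Q Y_1/P\Q Y_1$ generated by the image of $\alpha$ is generated by a central idempotent $e$. Then $(M/MP)e$ is a non-zero quotient of the cyclic module $M$. Let $W_1$ be an irreducible quotient of it.

The module $W_1$ is admissible because $W_1P=0$. Also $W_1\alpha\neq0$, because $e$ acts on $W_1$ as the identity. Finally, the image of $W$ generates $W_1$. So the map $W\to W_1$ is non-zero and hence injective.
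\end{proof}

\section{Unit equations and modules over normal LNF-subgroups}

We use the finiteness theorem for unit equations, due to Evertse \cite{Ever84} and to van der Poorten and Schlickewei \cite{PoSc91}; see also \cite[Theorem 1.1]{ESS02}. Let $\Lambda$ be a finitely generated subgroup of $\overline{\Q}^{\times}$ and let $b_1,\dots,b_m\in\overline{\Q}^{\times}$. Then the equation
\begin{equation}\label{uniteq}
b_1u_1+\dots+b_mu_m=1
\end{equation}
has only finitely many solutions $(u_1,\dots,u_m)\in\Lambda^m$ for which no non-empty subsum of the left side vanishes.

\begin{proposition}\label{unit}
Let $G$ be a group with $\Delta(G)=1$, let $Y$ be a finitely generated nilpotent-by-finite subgroup of $G$ and let $W$ be a non-zero admissible $\Q Y$-module. Then for every $\alpha\in\Q G$ with $\tr\alpha\neq0$ there is $g\in G$ such that $W\pi_Y(\alpha^g)\neq0$.
\end{proposition}

\begin{proof}
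Choose $N$ and $C=Z(N)$ as in the definition of admissibility, and a $Y$-invariant regular ideal $P$ of $\Q C$ with $WP=0$. By Lemma~\ref{idempotent}, the annihilator of $W$ in $A=\Q Y/P\Q Y$ is $A(1-e)$ for a central idempotent $e\neq0$. Let $\varepsilon\in\Q Y$ be a preimage of $e$. As $\varepsilon\notin P\Q Y$, there is $y\in Y$ with $\pi_C(\varepsilon y)\notin P$. So there is a ring homomorphism $\chi:\Q C\to\overline{\Q}$ which vanishes on $P$ but not on $\pi_C(\varepsilon y)$. It is injective on $C$ because $P$ is regular. Define a $\Q$-linear map $\tau:\Q G\to\overline{\Q}$ by
\[
\tau(\beta)=\chi(\pi_C(\beta\varepsilon y)).
\]
Then $\tau(1)\neq0$, and $\tau$ has the following two properties.

(a) \emph{If $W\pi_Y(\beta)=0$, then $\tau(\beta)=0$.} Indeed, in this case $\pi_Y(\beta)\varepsilon\in P\Q Y$, and hence $\pi_C(\beta\varepsilon y)=\pi_C(\pi_Y(\beta)\varepsilon y)\in P$.

(b) \emph{The non-zero values of $\tau$ on $G$ lie in a finitely generated subgroup $\Lambda$ of $\overline{\Q}^{\times}$, and each of them is taken on only finitely many elements of $G$.} Indeed, $\tau$ vanishes on $G$ outside the finitely many cosets $Cs^{-1}$ with $s\in\supp(\varepsilon y)$. Moreover, $\tau(cx)=\chi(c)\tau(x)$ for $c\in C$ and $x\in G$. It remains to recall that $C$ is finitely generated and that $\chi$ is injective on $C$.

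Write $\alpha=a_0+a_1x_1+\dots+a_nx_n$, where $0\neq a_i\in\Q$ and $1\neq x_i\in G$. Suppose that $W\pi_Y(\alpha^g)=0$ for all $g\in G$. Put $b_i=-a_i/(a_0\tau(1))$. By (a),
\[
b_1\tau(x_1^g)+\dots+b_n\tau(x_n^g)=1\qquad(g\in G).
\]
For a given $g$ choose a minimal set of terms on the left whose sum is $1$. No non-empty subsum of these terms vanishes. In particular each of them is non-zero, and we obtain a solution in $\Lambda$ of one of finitely many equations of the form \eqref{uniteq}. So there is a finite set $\Lambda_0\subseteq\Lambda$ such that for every $g\in G$ some $\tau(x_i^g)$ belongs to $\Lambda_0$.

By (b), the set $F=\{x\in G\mid\tau(x)\in\Lambda_0\}$ is finite. Thus $G$ is the union of the finitely many sets $\{g\in G\mid x_i^g=x\}$, where $1\leq i\leq n$ and $x\in F$. Each of them is empty or a coset of $C_G(x_i)$. These centralizers have infinite index because $\Delta(G)=1$, and this contradicts Neumann's lemma.
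\end{proof}

\begin{proposition}\label{limit}
Let $G$ be a group with $\Delta(G)=1$ and let $H$ be a countable normal LNF-subgroup of $G$. Then there is an irreducible $\Q H$-module $W$ such that:\par
(i) $WJ\neq0$ for every non-zero $G$-invariant ideal $J$ of $\Q H$;\par
(ii) the image of $\Q Z(H)$ in $\Q H/\Ann W$ is an algebraic field extension of $\Q$.
\end{proposition}

\begin{proof}
Let $h_1,h_2,\dots$ list the elements of $H$, with repetitions allowed, and let $\alpha_1,\alpha_2,\dots$ list the elements of $\Q H$ with non-zero trace. We construct finitely generated subgroups $Y_0\leq Y_1\leq\dots$ of $H$ and irreducible admissible $\Q Y_n$-modules $W_0\subseteq W_1\subseteq\dots$.

Put $Y_0=1$ and $W_0=\Q$. Suppose that $Y_{n-1}$ and $W_{n-1}$ are defined. By Proposition~\ref{unit}, there is $g_n\in G$ with $W_{n-1}\pi_{Y_{n-1}}(\alpha_n^{g_n})\neq0$. Let $Y_n$ be generated by $Y_{n-1}$, $h_n$ and $\supp\alpha_n^{g_n}$. As $H$ is normal, $Y_n\leq H$, so $Y_n$ is nilpotent-by-finite. Proposition~\ref{extension} gives an irreducible admissible $\Q Y_n$-module $W_n\supseteq W_{n-1}$ with $W_n\alpha_n^{g_n}\neq0$.

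The union $W=\bigcup_nW_n$ is a module over $\Q H=\bigcup_n\Q Y_n$. It is irreducible, since any two of its elements lie in a common $W_n$.

(i) The ideal $J$ contains some $\alpha_n$, and hence it contains $\alpha_n^{g_n}$.

(ii) By Schur's lemma the image of $\Q Z(H)$ is an integral domain. So it suffices to show that the image of each $z\in Z(H)$ is algebraic. Choose $n$ with $z\in Y_n$, and let $N\leq Y_n$ be as in the definition of admissibility of $W_n$. Some positive power of $z$ lies in $Z(N)$, so $W_nf(z)=0$ for a non-zero polynomial $f$ over $\Q$. As $z$ is central and $W_n$ generates $W$, we have $Wf(z)=0$.
\end{proof}

\section{Twisted group algebras of $C^*$-simple groups}

Let $\lambda$ be the left regular representation of a group $\Gamma$ on $\ell^2(\Gamma)$. The group is $C^*$-simple if the $C^*$-algebra generated by $\lambda(\Gamma)$ is simple. Haagerup \cite{Haag16} and Kennedy \cite{Kenn20} proved that such a group has the Powers averaging property. In particular, for every $b\in\mathbb{C}\Gamma$ with $\tr b=0$ there are $m\geq1$ and $g_1,\dots,g_m\in\Gamma$ with
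\begin{equation}\label{powers}
\Big\|\sum_{j=1}^m\lambda(b^{g_j})\Big\|\leq\frac m2.
\end{equation}
This section follows the scheme of \cite{AlNi17,Flor26}, with \eqref{powers} in place of the combinatorial hypotheses used there. Lemma~\ref{forest} is a form of \cite[Lemma 3.5]{AlNi17}. Throughout the section $S$ is a twisted group algebra of $\Gamma$ over a field $K$.

\begin{lemma}\label{expand}
Let $\Gamma$ be $C^*$-simple and let $a\in S$ have non-zero trace. Then there are $g_1,\dots,g_m\in\Gamma$ such that
\[
\sum_{j=1}^m|\supp(a\bar g_jr)|\geq|\supp r|\qquad(r\in S).
\]
\end{lemma}

\begin{proof}
Put $F=\supp a\setminus\{1\}$ and choose $g_1,\dots,g_m$ satisfying \eqref{powers} for $b=\sum_{f\in F}f$. Repeating the list if necessary, we may assume that $m\geq2$. Let $X=\supp r$ and let $\xi\in\ell^2(\Gamma)$ be its characteristic function. If $x\in X$ lies in none of the sets $f^{g_j}X$ with $f\in F$, then $g_jx\in\supp(a\bar g_jr)$. Hence
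\[
|\supp(a\bar g_jr)|\geq|X|-\sum_{f\in F}|X\cap f^{g_j}X|=|X|-\langle\lambda(b^{g_j})\xi,\xi\rangle.
\]
By \eqref{powers}, the sum over $j$ is at least $m|X|/2\geq|X|$.
\end{proof}

\begin{lemma}\label{forest}
Let $z_{i,l}$, where $i$ runs over an index set and $l=1,2,3$, freely generate a subgroup of $\Gamma$. Put $u_i=\bar z_{i,1}+\bar z_{i,2}+\bar z_{i,3}$. Let the elements $s_i\in S$ be almost all zero, but not all zero. Then
\[
\Big|\supp\sum_iu_is_i\Big|\geq\sum_i|\supp s_i|+2.
\]
\end{lemma}

\begin{proof}
Consider the bipartite graph whose black vertices are the pairs $(i,x)$ with $x\in\supp s_i$. Join each black vertex $(i,x)$ to the three elements $z_{i,l}x$ of $\Gamma$, and call the elements obtained in this way white vertices.

Passing through a black vertex multiplies a white vertex on the left by some $z_{i,l'}z_{i,l}^{-1}$ with $l\neq l'$. Cancellation between two successive factors can occur only if the two black vertices coincide. So a cycle would give a non-empty reduced word equal to $1$, and the graph is a forest.

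Let $e$ and $w$ be the numbers of black and white vertices. There are $3e$ edges, so $w\geq2e+1$. If $w_1$ white vertices have degree one, then $3e\geq w_1+2(w-w_1)$, and hence $w_1\geq e+2$. Every white vertex of degree one lies in the support of $\sum_iu_is_i$.
\end{proof}

\begin{proposition}\label{twisted}
Let $\Gamma$ be a countable $C^*$-simple group with a non-abelian free subgroup, and let $K$ be countable. Then $S$ is primitive.
\end{proposition}

\begin{proof}
Let $a_1,a_2,\dots$ list the elements of $S$ with non-zero trace. For each $n$ choose elements $g_{n,j}$, where $1\leq j\leq m_n$, as in Lemma~\ref{expand}. The group $\Gamma$ has a free subgroup of infinite rank, so we may choose elements $u_{(n,j)}$ as in Lemma~\ref{forest}, indexed by all the pairs $(n,j)$. Put
\[
c_n=\sum_{j=1}^{m_n}u_{(n,j)}a_n\bar g_{n,j},\qquad L=\sum_n(1-c_n)S.
\]
Suppose that $1=\sum_n(1-c_n)r_n$, where almost all $r_n$ are zero. Then $\sum_nc_nr_n=\sum_nr_n-1$. By Lemmas~\ref{forest} and~\ref{expand}, the support of the left side has at least $\sum_n|\supp r_n|+2$ elements. The support of the right side has at most $\sum_n|\supp r_n|+1$ elements. This contradiction shows that $L\neq S$.

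A non-zero ideal $I$ of $S$ contains some $a_n$ and hence $c_n$, so $L+I=S$. Now Lemma~\ref{criterion} applies to the module $S/L$.
\end{proof}

\section{Primitive group algebras of countable soluble and linear groups}

\begin{lemma}\label{tensor}
Let $S$ be a twisted group algebra over a field $K$ of a group $\Gamma$ with $\Delta(\Gamma)=1$, and let $B$ be a $K$-algebra. Then every non-zero ideal $J$ of $B\otimes_KS$ contains a non-zero element of the form $b\otimes s$.
\end{lemma}

\begin{proof}
Choose $0\neq\gamma=\sum_{i=1}^nb_i\otimes s_i\in J$ with $n$ minimal. Then the $b_i$ are linearly independent, and so are the $s_i$. For $x\in\Gamma$ the element
\[
\gamma(1\otimes\bar xs_1)-(1\otimes s_1\bar x)\gamma=\sum_{i=2}^nb_i\otimes(s_i\bar xs_1-s_1\bar xs_i)
\]
lies in $J$, so it is zero. Thus $s_i\bar xs_1=s_1\bar xs_i$ for all $i$ and $x$. Choose $y\in\Gamma$ with $\tr(\bar ys_1)\neq0$ and multiply this identity by $\bar y$ on the left. Lemma~\ref{delta}(ii) gives $\tr(\bar ys_i)s_1=\tr(\bar ys_1)s_i$. So every $s_i$ lies in $Ks_1$, and $n=1$.
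\end{proof}

\begin{theorem}\label{reduction}
Let $G$ be a countable group with $\Delta(G)=1$. Put $H=\rho(G)$ and $\Gamma=C_G(H)/Z(H)$. Suppose that every twisted group algebra of $\Gamma$ over an algebraic extension of $\Q$ is primitive. Then $kG$ is primitive for every field $k$ of characteristic zero.

The hypothesis on $\Gamma$ holds if $\Gamma=1$, and also if $\Gamma$ is $C^*$-simple and has a non-abelian free subgroup.
\end{theorem}

\begin{proof}
The last assertion follows from Proposition~\ref{twisted} and the fact that a field is a primitive ring. By a theorem of Passman \cite[Theorem 2]{Pass73}, if $\Delta(G)=1$ and the group algebra of $G$ over some field is primitive, then so is its group algebra over every extension of that field. So we may assume that $k=\Q$.

Put $E=C_G(H)$, $Z=H\cap E=Z(H)$ and $N=HE$. Let $W$ be the $\Q H$-module given by Proposition~\ref{limit}. Put $B=\Q H/\Ann W$ and $P=\Q Z\cap\Ann W$. Then $K=\Q Z/P$ is a central subfield of $B$, and it is algebraic over $\Q$. The ring $S=\Q E/P\Q E$ is a twisted group algebra of $\Gamma$ over $K$. By the hypothesis it has an irreducible module $U$ with zero annihilator.

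As $N$ is the central product of $H$ and $E$ over $Z$, the maps $\Q H\to B$ and $\Q E\to S$ define a surjective ring homomorphism
\[
\varphi:\Q N\to B\otimes_KS.
\]
Let $T$ be a transversal to $Z$ in $E$ with $1\in T$. Then $\Q N=\bigoplus_{t\in T}\Q Ht$, and the image of $T$ is a $K$-basis of $S$. Hence $\varphi(\beta)=0$ implies $\pi_H(\beta)\in\Ann W$. By means of $\varphi$ we regard $V=W\otimes_KU$ as a $\Q N$-module. It is non-zero, and it is generated by any element $w\otimes u$ with $w\neq0$ and $u\neq0$.

Let $I$ be a non-zero ideal of $\Q G$. By Proposition~\ref{intersection}, $J=I\cap\Q N\neq0$. So $\pi_H(J)$ is a non-zero $G$-invariant ideal of $\Q H$. By Proposition~\ref{limit}(i) it does not annihilate $W$, and hence $\varphi(J)\neq0$. By Lemmas~\ref{structure}(i) and~\ref{tensor}, the ideal $\varphi(J)$ contains some $b\otimes s\neq0$. The modules $W$ and $U$ are irreducible and have zero annihilators in $B$ and $S$, so
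\[
VJ\supseteq W(BbB)\otimes_KU(SsS)=V.
\]
Therefore the non-zero cyclic module $M=V\otimes_{\Q N}\Q G$ satisfies $MI=M$. By Lemma~\ref{criterion}, $\Q G$ is primitive.
\end{proof}

We need two facts on linear groups over arbitrary fields. By Tits \cite[Theorems 1 and 2]{Tits72}, a linear group without non-abelian free subgroups has a soluble normal subgroup with locally finite quotient. In particular, it is a hyper-LNF-group. By Poznansky \cite{Pozn08} and by Breuillard, Kalantar, Kennedy and Ozawa \cite[Theorem 1.6]{BKKO17}, a linear group without non-trivial amenable normal subgroups is $C^*$-simple.

\begin{theorem}\label{main}
Let $k$ be a field of characteristic zero. Let $G$ be a countable group with a normal hyper-LNF-subgroup $R$ such that $G/R$ is linear. (For instance, $G$ may be any countable soluble group or any countable linear group.) Then:\par
(i) if $\Delta(G)=1$, the group algebra $kG$ is primitive;\par
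(ii) if $k$ is uncountable, $kG$ is primitive if and only if $\Delta(G)=1$.
\end{theorem}

\begin{proof}
(i) Let $H$, $E$, $Z$ and $\Gamma=E/Z$ be as in Lemma~\ref{structure}. Since $\rho(\Gamma)=1$, the group $\Gamma$ has no non-trivial normal hyper-LNF-subgroups. In particular $\Gamma$ has trivial centre and $R\cap E\leq Z$.

The group $E_1=E/(R\cap E)$ embeds in $G/R$, so we may regard it as a group of matrices. Its subgroup $Z/(R\cap E)$ is central and has quotient $\Gamma$, so it is the whole centre of $E_1$. Hence $\Gamma$ acts faithfully by conjugation on the linear span of $E_1$, and $\Gamma$ is linear.

By the theorem of Tits, every non-trivial normal subgroup of $\Gamma$ has a non-abelian free subgroup and so is not amenable. Thus either $\Gamma=1$, or $\Gamma$ is $C^*$-simple and has a non-abelian free subgroup. The assertion follows from Theorem~\ref{reduction}.

(ii) In view of (i), only the necessity remains. This is well known (see \cite{Pass73}), and we recall the argument. Let $M$ be an irreducible $kG$-module with zero annihilator. The module $M$ has countable dimension over $k$, and hence so has the division algebra of its endomorphisms. This division algebra is algebraic over $k$, since for a transcendental element $x$ the elements $(x-a)^{-1}$, $a\in k$, would be linearly independent. The centre of $kG$ embeds in it and is therefore a field. If $F\neq\{1\}$ were a finite conjugacy class of $G$, then $\sum_{g\in F}(g-1)$ would be a non-zero central element of the augmentation ideal, and such an element is not invertible. Hence $\Delta(G)=1$.
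\end{proof}

\begin{thebibliography}{99}

\bibitem{AbDa19} C.~R.~Abbott and F.~Dahmani, \emph{Property $P_{naive}$ for acylindrically hyperbolic groups}, Math. Z. \textbf{291} (2019), 555--568.

\bibitem{AlNi17} J.~Alexander and T.~Nishinaka, \emph{Non-noetherian groups and primitivity of their group algebras}, J. Algebra \textbf{473} (2017), 221--246.

\bibitem{BKKO17} E.~Breuillard, M.~Kalantar, M.~Kennedy and N.~Ozawa, \emph{$C^*$-simplicity and the unique trace property for discrete groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{126} (2017), 35--71.

\bibitem{Broo85a} C.~J.~B.~Brookes, \emph{The primitivity of group rings of soluble groups with trivial periodic radical}, J. London Math. Soc. (2) \textbf{31} (1985), 41--47.

\bibitem{Broo85b} C.~J.~B.~Brookes, \emph{Ideals in group rings of soluble groups of finite rank}, Math. Proc. Cambridge Philos. Soc. \textbf{97} (1985), 27--49.

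\bibitem{BrBr85} C.~J.~B.~Brookes and K.~A.~Brown, \emph{Primitive group rings and Noetherian rings of quotients}, Trans. Amer. Math. Soc. \textbf{288} (1985), 605--623.

\bibitem{Brow81} K.~A.~Brown, \emph{Primitive group rings of soluble groups}, Arch. Math. (Basel) \textbf{36} (1981), 404--413.

\bibitem{Doma78} O.~I.~Domanov, \emph{Primitive group algebras of polycyclic groups}, Siberian Math. J. \textbf{19} (1978), 25--30.

\bibitem{Ever84} J.-H.~Evertse, \emph{On sums of $S$-units and linear recurrences}, Compositio Math. \textbf{53} (1984), 225--244.

\bibitem{ESS02} J.-H.~Evertse, H.~P.~Schlickewei and W.~M.~Schmidt, \emph{Linear equations in variables which lie in a multiplicative group}, Ann. of Math. (2) \textbf{155} (2002), 807--836.

\bibitem{FaPa78} D.~R.~Farkas and D.~S.~Passman, \emph{Primitive Noetherian group rings}, Comm. Algebra \textbf{6} (1978), 301--315.

\bibitem{Flor26} F.~I.~Flores, \emph{PHP decompositions and primitivity of group rings}, preprint (2026), arXiv:2609.14814.

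\bibitem{Form73} E.~Formanek, \emph{Group rings of free products are primitive}, J. Algebra \textbf{26} (1973), 508--511.

\bibitem{FoSn72} E.~Formanek and R.~L.~Snider, \emph{Primitive group rings}, Proc. Amer. Math. Soc. \textbf{36} (1972), 357--360.

\bibitem{Haag16} U.~Haagerup, \emph{A new look at $C^*$-simplicity and the unique trace property of a group}, in: Operator Algebras and Applications, Abel Symposia 12, Springer, 2016.

\bibitem{Kenn20} M.~Kennedy, \emph{An intrinsic characterization of $C^*$-simplicity}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020), 1105--1119.

\bibitem{Neum54} B.~H.~Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.

\bibitem{Pass73} D.~S.~Passman, \emph{Primitive group rings}, Pacific J. Math. \textbf{47} (1973), 499--506.

\bibitem{Pass77} D.~S.~Passman, \emph{The Algebraic Structure of Group Rings}, Wiley, New York, 1977.

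\bibitem{PoSc91} A.~J.~van der Poorten and H.~P.~Schlickewei, \emph{Additive relations in fields}, J. Austral. Math. Soc. Ser. A \textbf{51} (1991), 154--170.

\bibitem{Pozn08} T.~Poznansky, \emph{Characterization of linear groups whose reduced $C^*$-algebras are simple}, preprint (2008), arXiv:0812.2486.

\bibitem{Robi96} D.~J.~S.~Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Springer, New York, 1996.

\bibitem{Rose78} J.~E.~Roseblade, \emph{Prime ideals in group rings of polycyclic groups}, Proc. London Math. Soc. (3) \textbf{36} (1978), 385--447.

\bibitem{Tits72} J.~Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

\bibitem{Tush95} A.~V.~Tushev, \emph{On the primitivity of group algebras of certain classes of soluble groups of finite rank}, Sb. Math. \textbf{186} (1995), 447--463.

\bibitem{Zale71} A.~E.~Zalesskii, \emph{Irreducible representations of finitely generated nilpotent torsion-free groups}, Math. Notes \textbf{9} (1971), 117--123.

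\bibitem{Zale73} A.~E.~Zalesskii, \emph{On the semisimplicity of a modular group algebra of a solvable group}, Dokl. Akad. Nauk SSSR \textbf{208} (1973), 516--519.

\end{thebibliography}

\end{document}
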